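\documentclass[a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\renewcommand{\theenumi}{\alph{enumi}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\stmod}{\underline{mod}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hL}{\widehat{\Lambda}}
\newcommand{\dml}{\mathcal{D}^{\mathrm{b}}(\Lambda)}

\title[A short proof of the Darp\"o--Iyama theorem]{A short proof of the Darp\"o--Iyama theorem on $d$-representation-finite self-injective algebras}
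\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G10 (16D50, 16W50, 18G80)}
\keywords{Self-injective algebra, repetitive category, Galois covering, gradable module, $d$-cluster-tilting}

\begin{document}

\begin{abstract}
Darp\"o and Iyama proved that an orbit algebra of the repetitive category of an algebra $\Lambda$ of finite global dimension is $d$-representation-finite whenever $\dml$ has a locally bounded equivariant $d$-cluster-tilting subcategory, and that the converse holds over algebraically closed fields. We give a short, elementary proof of this theorem and of the covering theorem behind it. Each implication comes down to showing that a module is gradable, and we do this by splitting an epimorphism. The proof uses neither almost split morphisms nor varieties of modules, and it gives the converse over every field.
\end{abstract}

\maketitle
\tableofcontents

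\section{Introduction}

Covering theory is one of the main sources of representation-finite algebras. Gabriel \cite{Ga} showed that local representation-finiteness passes in both directions along suitable Galois coverings. In particular, Riedtmann's self-injective algebras (see, e.g., \cite{Ri}) can be constructed as orbit algebras $\hL/\phi$ of repetitive categories. Darp\"o and Iyama \cite{DI} extended this construction to higher-dimensional Auslander--Reiten theory. Their main theorem produces a $d$-cluster-tilting module over $\hL/\phi$ from a locally bounded $\phi$-equivariant $d$-cluster-tilting subcategory of $\dml$, and it has a converse when the ground field is algebraically closed.

The difficulty is that the push-down functor $F_*\colon\md\C\to\md(\C/G)$ of a Galois covering need not be dense. In \cite{DI}, this is overcome in two different ways. To push a $d$-cluster-tilting subcategory down, they use the theory of dualizing varieties to characterize such subcategories $\U$ by the global dimension of $\md\U$. They test this dimension on simple functors, and prove that $F_*$ preserves right almost split morphisms. To lift a subcategory, they invoke the theorem of Amiot and Oppermann \cite[Corollary~4.5]{AO} that rigid modules are gradable. That theorem rests on Voigt's lemma about open orbits in module varieties and on an eigenspace decomposition, and it is where algebraic closedness enters.

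Our aim is a direct proof. We regard $\C/G$ as a $G$-graded algebra $A$, so that $F_*$ forgets the grading. The two arguments above are then replaced by the following criteria for a finite-dimensional $A$-module $M$ to be gradable.
\begin{itemize}
\item It suffices that $M$ has a right approximation by gradable modules (Proposition~\ref{approx}). This follows from Nakayama's lemma.
\item For $G=\Z^n$, it suffices that $\Ext^1_A(M,M)=0$ (Proposition~\ref{rigid}). This holds over any field, because a surjective endomorphism of a noetherian $k[t,t^{-1}]$-module is injective.
\end{itemize}
Dimension shifting shows that the first criterion applies to every module that is right orthogonal to $F_*(\U)$, and the rest is formal. Beyond basic homological algebra, we use the Krull--Schmidt theorem, right minimal morphisms and the Harada--Sai lemma. No result of \cite{DI} or \cite{AO} is assumed.

Several ingredients have precedents. Lemma~\ref{gabriel} is classical \cite{Ga,GG}, and we include a proof. Dowbor and Skowro\'nski \cite{DS} and Dugas \cite{Du} recognize gradable modules by their pull-ups, and Proposition~\ref{approx} is a relative of their results. Its proof resembles the standard argument, going back to Bass \cite{Ba}, that a flat module with a projective cover is projective. The last step in the proof of Proposition~\ref{rigid} is \cite[Lemma~3.2]{Du}, and the step before it is a familiar device from cohomology and base change. Other gradability theorems for rigid modules appear in \cite{KMV} and, for free groups, in \cite[Theorem~5.10]{PPW}. The coresolutions in Section~\ref{pfcover} are those of Iyama \cite{Iy}; for related factorization properties, see \cite{EN}. The routine reductions, namely the lifting of approximations and the orbit counts in Section~\ref{pfmain}, are streamlined from \cite{DI}.

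Coverings in higher Auslander--Reiten theory have also been studied in \cite{AHSV}, for precluster-tilting subcategories, and in \cite[Lemma~2.3]{BHH}, for triangulated categories. The transfer results there do not meet the difficulty described above. In \cite{AHSV}, the subcategory to be lifted is assumed to lie in the image of $F_*$, and in \cite{BHH} every object is in the image of the covering functor.

Section~\ref{results} contains the statements and the notation. All proofs are in Section~\ref{proofs}.

\section{The results}\label{results}

We fix an arbitrary field $k$ and an integer $d\ge1$. Categories, functors and group actions are $k$-linear. Subcategories are full and closed under isomorphisms, finite direct sums and direct summands. For a subcategory $\U$ of an abelian or triangulated category, put
\[
\U^\perp=\{X\mid \Ext^i(\U,X)=0\text{ for }0<i<d\},\qquad
{}^\perp\U=\{X\mid \Ext^i(X,\U)=0\text{ for }0<i<d\}.
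\]

\begin{dfn}
A subcategory $\U$ is \emph{$d$-cluster-tilting} if it is functorially finite and $\U^\perp=\U={}^\perp\U$. A module $V$ over a finite-dimensional algebra is \emph{$d$-cluster-tilting} if $\add V$ is. An algebra with such a module is \emph{$d$-representation-finite}.
\end{dfn}

Write $\ind\C$ for the set of isomorphism classes of indecomposable objects in a Krull--Schmidt category $\C$. We call $\C$ \emph{locally bounded} if, for each $x\in\ind\C$, the space $\bigoplus_{y\in\ind\C}(\Hom_\C(x,y)\oplus\Hom_\C(y,x))$ is finite-dimensional. An action of a group $G$ on $\C$ is \emph{admissible} if the induced action on $\ind\C$ is free. A subcategory is \emph{$G$-equivariant} if it is stable under $G$. For a single automorphism $\phi$, these terms refer to the action of $\Z$ by powers of $\phi$.

\subsection{Orbit algebras of repetitive categories}

Let $\Lambda$ be a basic finite-dimensional $k$-algebra of finite global dimension, and let $D=\Hom_k(-,k)$. The \emph{repetitive category} $\hL$ consists of the finitely generated graded projective modules over $\Lambda\ltimes D\Lambda$, where $D\Lambda$ has degree one. It is locally bounded, and its degree shift $\nu$ satisfies $\Hom_{\hL}(-,\nu x)\simeq D\Hom_{\hL}(x,-)$. Thus the category $\md\hL$ of finitely presented $\hL$-modules is Frobenius. We identify $\dml$ with $\stmod\hL$ by Happel's triangle equivalence \cite{Ha}. Automorphisms of $\hL$ then act on $\dml$, and the indecomposable objects of $\dml$ are the indecomposable non-projective $\hL$-modules.

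The following is \cite[Theorem~2.3]{DI}, where the `only if' part of (a) is proved for algebraically closed $k$.

\begin{thm}\label{main}
Let $\phi$ be an admissible automorphism of $\hL$, with push-down functor $F_*\colon\md\hL\to\md(\hL/\phi)$.
\begin{enumerate}
\item The algebra $\hL/\phi$ is finite-dimensional. It is $d$-representation-finite if and only if $\dml$ has a locally bounded $\phi$-equivariant $d$-cluster-tilting subcategory.
\item Let $\U$ be such a subcategory, and let $S$ be a set of representatives for the $\phi$-orbits in $\ind\U$. Then $S$ is finite, and
\[V=(\hL/\phi)\oplus\bigoplus_{X\in S}F_*(X)\]
is a basic $d$-cluster-tilting module over $\hL/\phi$.
\end{enumerate}
\end{thm}

\subsection{Cluster tilting along Galois coverings}

Let $\C$ be a locally bounded Krull--Schmidt category with an admissible action of a group $G$, and let $F_*\colon\md\C\to\md(\C/G)$ be the push-down functor. We deduce Theorem~\ref{main} from the next two statements. They are \cite[Theorem~2.14 and Corollary~2.15]{DI}, again with no assumption on the field.

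\begin{thm}\label{cover}
\begin{enumerate}
\item Suppose that $G$ acts admissibly on $\md\C$. Let $\U\subset\md\C$ be a $G$-equivariant subcategory whose essential image $F_*(\U)$ is functorially finite in $\md(\C/G)$. Then $\U$ is $d$-cluster-tilting if and only if $F_*(\U)$ is.
\item Suppose that $G$ is free abelian of finite rank. If $\V\subset\md(\C/G)$ is $d$-cluster-tilting, then $F_*^{-1}(\V)\subset\md\C$ is $G$-equivariant and $d$-cluster-tilting.
\end{enumerate}
\end{thm}

\begin{cor}\label{bijection}
If $G$ is free abelian of finite rank, then $\U\mapsto F_*(\U)$ is a bijection from the locally bounded $G$-equivariant $d$-cluster-tilting subcategories of $\md\C$ to the locally bounded $d$-cluster-tilting subcategories of $\md(\C/G)$.
\end{cor}

\subsection{Notation}\label{notation}

We use the standard description of Galois coverings by gradings (cf.\ \cite{Gr}). Choose representatives $E$ for the $G$-orbits in $\ind\C$. By admissibility, the objects $gx$, with $g\in G$ and $x\in E$, represent each element of $\ind\C$ exactly once. Define a $G$-graded algebra $A=\bigoplus_{g\in G}A_g$ by
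\[A_g=\bigoplus_{x,y\in E}\Hom_\C(gx,y),\qquad b\cdot a=b\circ g(a)\quad\text{for }b\in A_g,\]
where non-composable morphisms have product zero. This is the algebra of the orbit category $\C/G$, taken on the objects $E$. The identity morphisms $e_x$, for $x\in E$, are orthogonal idempotents of degree $1\in G$. We have $A=\bigoplus_{x,y}e_xAe_y$, and all $e_xA$ and $Ae_x$ are finite-dimensional.

Modules are right modules with $M=\bigoplus_xMe_x$, and $\md A$ is the category of finite-dimensional ones. Let $\md^GA$ be the category of finite-dimensional $G$-graded modules, with degree-preserving morphisms. We identify
\[\md(\C/G)=\md A,\qquad \md\C=\md^GA,\]
where a $\C$-module $X$ has components $X_g=\bigoplus_{x\in E}X(gx)$. Then $F_*$ is the forgetful functor, and $G$ acts by the shifts $(gX)_h=X_{g^{-1}h}$. We often omit $F_*$; the symbols $\Hom_A$, $\End_A$ and $\Ext_A$ always refer to ungraded modules. A module in $\md A$ is \emph{gradable} if it is in the essential image of $F_*$. The projective modules $e_xA$ and the injective modules $D(Ae_x)$ are gradable.

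An $A$-linear map $f\colon X\to Y$ between graded modules is \emph{homogeneous of degree $g$} if $f(X_h)\subset Y_{gh}$ for all $h$. Equivalently, $f$ is a morphism $gX\to Y$ in $\md^GA$. Every $f\in\Hom_A(X,Y)$ is uniquely a finite sum of homogeneous maps $f_g$. Applying this to a graded projective resolution of $X$ gives
\begin{equation}\label{ext}
\Ext^i_A(X,Y)\simeq\bigoplus_{g\in G}\Ext^i_\C(gX,Y)\simeq\bigoplus_{g\in G}\Ext^i_\C(X,gY)\qquad(i\ge0).
\end{equation}

If $X\ne0$ and $gX\simeq X$, then multiplication by $g$ permutes the finite non-empty set $\{h\mid X_h\neq0\}$, so $g$ has finite order. Hence \emph{a torsion-free group $G$ always acts admissibly on $\md^GA$}. Finally, $D$ exchanges $G$-graded $A$-modules with $G^{\rm op}$-graded $A^{\rm op}$-modules, so each argument below has a dual version.

\section{Proofs of the results}\label{proofs}

\subsection{Lemmata}

In this subsection, $A$ is any $G$-graded algebra with idempotents $e_x$ as in Section~\ref{notation}, and $G$ is assumed to act admissibly on $\md^GA$. Recall the Harada--Sai lemma (\cite{HS}, see also \cite[Section~VI.1]{ARS}): in an abelian category, a composite of $2^n-1$ non-isomorphisms between indecomposable objects of length at most $n$ is zero.

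\begin{lma}\label{gabriel}
\begin{enumerate}
\item Let $X,Y\in\md^GA$ be indecomposable. Then $F_*(X)$ is indecomposable, and $F_*(X)\simeq F_*(Y)$ if and only if $Y\simeq gX$ for some $g\in G$. In particular, direct summands of gradable modules are gradable.
\item For $U\in\md^GA$, the ideal $\rad\End_A(U)$ contains the homogeneous components of its elements.
\end{enumerate}
\end{lma}

\begin{proof}
For indecomposable graded modules $X$ and $Y$, let $J(X,Y)\subset\Hom_A(X,Y)$ be the span of the non-bijective homogeneous maps. A composite of homogeneous maps between such modules is bijective only if each factor is. So these spaces form an ideal, and $J(X,X)$ is nilpotent by the Harada--Sai lemma.

At most one $g$ satisfies $gX\simeq Y$. Thus any $f\in\Hom_A(X,Y)$ either lies in $J(X,Y)$, or has the form $u+j$ with $u$ a homogeneous bijection and $j\in J(X,Y)$. In the first case $f$ is not invertible, since $1_X\notin J(X,X)$. In the second case $f=u(1+u^{-1}j)$ is invertible. So $J(X,Y)$ is exactly the set of non-isomorphisms. Therefore $\End_A(X)$ is local, and (a) follows with the Krull--Schmidt theorem. For a graded decomposition $U=\bigoplus_iU_i$ into indecomposables, we get $\rad\End_A(U)=\bigoplus_{i,j}J(U_i,U_j)$, which gives (b).
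\end{proof}

We now prove the two gradability criteria.

\begin{prop}\label{approx}
Let $p\colon U\to M$ be a morphism in $\md A$ with $U$ gradable. If every morphism from a gradable module to $M$ factors through $p$, then $p$ is a split epimorphism.
\end{prop}

\begin{proof}
The map $p$ is surjective, because the modules $e_xA$ are gradable. By Lemma~\ref{gabriel}(a), we may pass to a direct summand of $U$ and assume that $p$ is right minimal \cite[Section~I.2]{ARS}. Put $R=\End_A(U)$. Minimality implies that every $r\in R$ with $pr=0$ lies in $\rad R$. We show that $p$ is injective.

Fix a grading of $U$. Let $p(z)=0$, and write $z=\sum_{g\in I}z_g$ with $I\subset G$ finite and $z_g\in U_g$. Put
\[W=\bigoplus_{g\in I}g^{-1}U,\qquad w=(z_g)_{g\in I}\in W,\]
and let $\sigma\colon W\to U$ be the summation map, so that $\sigma(w)=z$. The element $w$ is homogeneous, of degree $1\in G$, so $W/wA$ is graded. The map $p\sigma$ kills $w$, and the induced map $W/wA\to M$ factors through $p$. Hence $p\sigma=pq$ for some $q\in\Hom_A(W,U)$ with $q(w)=0$.

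The restrictions $r^{(g)}\in R$ of $\sigma-q$ to the summands of $W$ satisfy $pr^{(g)}=0$, so they lie in $\rad R$. Moreover,
\[z=(\sigma-q)(w)=\sum_{g\in I}r^{(g)}(z_g).\]
Taking components of degree $h$ gives $z_h=\sum_{g\in I}(r^{(g)})_{hg^{-1}}(z_g)$, and the maps in this sum lie in $\rad R$ by Lemma~\ref{gabriel}(b). So the $R$-module $Z=\sum_{g\in I}Rz_g$ satisfies $Z=(\rad R)Z$. By Nakayama's lemma, $Z=0$, and thus $z=0$.
\end{proof}

\begin{prop}\label{rigid}
If $G=\Z^n$, then every $M\in\md A$ with $\Ext^1_A(M,M)=0$ is gradable.
\end{prop}

\begin{proof}
For $0\le j\le n$, grade $A$ by $\Z^j$ using the first $j$ coordinates of the degree. We show by induction that $M$ has a $\Z^j$-grading, the case $j=0$ being trivial. Suppose that $M$ is $\Z^j$-graded, with $j<n$. Put $L=k[t,t^{-1}]$, and make $N=M\otimes_kL$ into a $\Z^{j+1}$-graded $A$-module by setting
\[\deg(m\otimes t^i)=(\deg m,i),\qquad (m\otimes t^i)a=ma\otimes t^{i+\ell_{j+1}}\quad\text{for }a\in A_{(\ell_1,\dots,\ell_n)}.\]
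The actions of $A$ and $L$ on $N$ commute. Evaluation at $t=1$ gives an exact sequence of ungraded $A$-modules
\[0\to N\xrightarrow{t-1}N\xrightarrow{\ \varepsilon\ }M\to0,\]
and hence an exact sequence
\[
\Hom_A(M,N)\xrightarrow{\varepsilon_*}\End_A(M)\to\Ext^1_A(M,N)\xrightarrow{t-1}\Ext^1_A(M,N)\to\Ext^1_A(M,M)=0.
\]
The module $M$ has a resolution by finite direct sums of modules $e_xA$, and $\Hom_A(e_xA,N)=Me_x\otimes_kL$ is finitely generated over $L$. So $\Ext^1_A(M,N)$ is a noetherian $L$-module, and its surjective endomorphism $t-1$ is injective. Therefore $\varepsilon_*$ is surjective, and $\varepsilon$ has a section $s$.

The homogeneous components of a basis of $s(M)$ generate a finite-dimensional graded submodule $X\subset N$, and $s$ makes $M$ an ungraded direct summand of $X$. Since $\Z^{j+1}$ is torsion-free, Lemma~\ref{gabriel}(a) shows that $M$ has a $\Z^{j+1}$-grading.
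\end{proof}

\subsection{Proof of Theorem~\ref{cover} and Corollary~\ref{bijection}}\label{pfcover}

Let $\U\subset\md\C$ be $G$-equivariant, and put $\V=F_*(\U)$. In all cases considered, $G$ acts admissibly on $\md\C$. By Lemma~\ref{gabriel}(a) and \eqref{ext}, the category $\V$ is closed under direct summands, and
\begin{equation}\label{preimage}
F_*^{-1}(\V)=\U,\qquad F_*^{-1}(\V^\perp)=\U^\perp,\qquad F_*^{-1}({}^\perp\V)={}^\perp\U.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{cover}]
(a) Suppose that $\U$ is $d$-cluster-tilting. Then $\V\subset\V^\perp\cap{}^\perp\V$ by \eqref{preimage}. By duality, it is enough to show that any $M\in\V^\perp$ belongs to $\V$. Let $p\colon U\to M$ be a right $\V$-approximation. By Proposition~\ref{approx}, it suffices to prove that each $f\in\Hom_A(X,M)$ with $X\in\md\C$ factors through an object of $\V$, and hence through $p$.

If $d=1$, then $X\in\U$ and this is clear. Let $d\ge2$. Since $\U$ contains the injective modules, left $\U$-approximations give exact sequences
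\[0\to X^j\to U^j\to X^{j+1}\to0\qquad(0\le j\le d-2)\]
in $\md\C$, with $X^0=X$ and $U^j\in\U$. The approximation property gives $\Ext^1_\C(X^{j+1},\U)=0$. By dimension shifting, $\Ext^i_\C(X^j,\U)=0$ for $1\le i\le j\le d-1$, so $X^{d-1}\in\U$. Now apply $\Hom_A(-,M)$ to the same sequences. As $M\in\V^\perp$, we obtain
\[\Ext^1_A(X^1,M)\hookrightarrow\Ext^2_A(X^2,M)\hookrightarrow\cdots\hookrightarrow\Ext^{d-1}_A(X^{d-1},M)=0.\]
Thus $f$ extends to $U^0$, as required.

Conversely, suppose that $\V$ is $d$-cluster-tilting. Then $\U^\perp=\U={}^\perp\U$ by \eqref{preimage}. Given $X\in\md\C$, take a right $\V$-approximation $f\colon U\to X$ with $U\in\U$. Its non-zero homogeneous components $f_g\colon gU\to X$ define a morphism $\bigoplus_ggU\to X$ in $\md\C$. This is a right $\U$-approximation. Indeed, any $u\in\Hom_\C(U',X)$ with $U'\in\U$ equals $fv$ for some $v\in\Hom_A(U',U)$, and comparing degrees gives $u=\sum_gf_gv_{g^{-1}}$ with $v_{g^{-1}}\in\Hom_\C(U',gU)$. Left approximations are obtained dually.

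(b) The subcategory $F_*^{-1}(\V)$ is $G$-equivariant, since $F_*(gX)=F_*(X)$. If $d=1$, it is all of $\md\C$. If $d\ge2$, every module in $\V$ is gradable by Proposition~\ref{rigid}. So $F_*(F_*^{-1}(\V))=\V$, and (a) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{bijection}]
By Lemma~\ref{gabriel}(a), the indecomposables of $F_*(\U)$ correspond to the $G$-orbits in $\ind\U$, and these orbits are free. Hence \eqref{ext}, for $i=0$, shows that a $G$-equivariant subcategory $\U$ is locally bounded if and only if $F_*(\U)$ is.

Let $\U$ be locally bounded, $G$-equivariant and $d$-cluster-tilting. Then $F_*(\U)$ contains all $e_xA$ and $D(Ae_x)$, so each $M\in\md A$ is both a quotient and a submodule of objects of $F_*(\U)$. By local boundedness, only finitely many indecomposables of $F_*(\U)$ have a non-zero morphism to or from $M$. So $F_*(\U)$ is functorially finite, and it is $d$-cluster-tilting by Theorem~\ref{cover}(a). The map in the statement is therefore well defined, and it is injective by \eqref{preimage}.

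Let $\V\subset\md A$ be locally bounded and $d$-cluster-tilting. By Theorem~\ref{cover}(b), $\U=F_*^{-1}(\V)$ is $G$-equivariant and $d$-cluster-tilting. It is locally bounded because $F_*(\U)\subset\V$. By the previous paragraph, $F_*(\U)$ is $d$-cluster-tilting, so $\V\subset F_*(\U)^\perp=F_*(\U)$. This proves surjectivity.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{pfmain}

\begin{proof}
Take $\C=\hL$ and $G=\langle\phi\rangle\simeq\Z$, so that $A=\hL/\phi$. The shift $\nu$ has finitely many orbits on $\ind\C$. It commutes with $\phi$ on this set, being determined by $\Hom_\C(-,\nu x)\simeq D\Hom_\C(x,-)$. So for each $x\in\ind\C$, we have $\phi^ax\simeq\nu^bx$ for some $a>0$ and $b\in\Z$, and $b\neq0$ by admissibility. The $\nu$-orbit of $x$ then meets at most $|b|$ orbits of $\phi$. Thus $E$ is finite, and $A$ is finite-dimensional.

Taking preimages gives a bijection $\U\mapsto\widetilde\U$ between the $d$-cluster-tilting subcategories of $\stmod\C=\dml$ and those of $\md\C$, compatible with $\phi$. Indeed, the two categories have the same $\Ext^i$ for $i>0$, and an approximation in $\stmod\C$ becomes one in $\md\C$ after adding a projective cover or an injective envelope.

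Let $\U\subset\stmod\C$ be locally bounded, $\phi$-equivariant and $d$-cluster-tilting. Let $T$ be the direct sum of the simple $\C$-modules at the objects of $E$, and let $U\to T$ be a right $\U$-approximation in $\stmod\C$. Every $\phi$-orbit in $\ind\U$ contains a module $X$ that maps onto a simple summand of $T$. This map is non-zero in $\stmod\C$; otherwise $X$ would map onto the projective cover of that simple module, and so be projective. Hence $X$ has a non-zero morphism to $U$ in $\stmod\C$. Since $\U$ is locally bounded, there are only finitely many such $X$, and so $S$ is finite.

The set $S$ and the projective modules $\Hom_\C(-,x)$, for $x\in E$, together represent the $\phi$-orbits in $\ind\widetilde\U$. By Lemma~\ref{gabriel}(a), the module $V=A\oplus\bigoplus_{X\in S}F_*(X)$ is basic, and $F_*(\widetilde\U)=\add V$. As $\add V$ is functorially finite, Theorem~\ref{cover}(a) shows that $V$ is $d$-cluster-tilting. This proves (b) and the `if' part of (a).

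Conversely, let $V$ be any $d$-cluster-tilting $A$-module. Then $\add V$ is locally bounded. By Corollary~\ref{bijection}, it is the image of a locally bounded $\phi$-equivariant $d$-cluster-tilting subcategory of $\md\C$. The corresponding subcategory of $\stmod\C=\dml$ has the same three properties, since its morphism spaces are quotients of those in $\md\C$.
\end{proof}

\end{document}
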